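\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\area}{\operatorname{Area}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\rad}{\operatorname{rad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\slr}{\mathrm{SL}(2,\R)}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\hyp}{\mathcal{H}^{hyp}}

\begin{document}
\title[Non-varying in hyperelliptic loci]{The refined non-varying phenomenon in all hyperelliptic loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every hyperelliptic locus, we determine which area-weighted counts of cylinders through marked regular Weierstrass points have the same Siegel--Veech constant for all ergodic measures. This extends a theorem of Pardo on hyperelliptic components and answers his question about the average over all pairs of points. The positive cases follow from one identity for the cylinders separating two singularities of a flat sphere, which holds on every individual surface with a bounded error term. We show that it accounts for all the non-varying counts that are valid regardless of the ambient stratum. As an application, we obtain a bounded error in the averaged count of periodic trajectories of the Ehrenfest wind-tree model, for all sizes of the obstacles.
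\end{abstract}

\maketitle

\section{Introduction}

This paper is about the area Siegel--Veech constants of hyperelliptic translation surfaces, refined according to the position of the cylinders with respect to the Weierstrass points and the singularities. Such constants govern the growth of the number of periodic trajectories in the Ehrenfest wind-tree model (see \S\ref{sect:application}).

For a flat surface $X$ of area one, let $N(X,L)$ be the total area of its cylinders of length at most $L$. H.~Masur~\cite{Ma} proved that $N(X,L)=O(L^2)$. By the work of W.~Veech~\cite{Ve} and of A.~Eskin and H.~Masur~\cite{EMa}, each $\slr$-ergodic probability measure $\mu$ has a Siegel--Veech constant $c(\mu)$, such that $N(X,L)\sim c(\mu)\pi L^2$ for $\mu$-almost every $X$. The same holds if only the cylinders of a given topological type are counted. A counting problem is \emph{non-varying} if its constant is the same for all $\mu$.

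For the count of all cylinders, this phenomenon is well understood. It holds in hyperelliptic loci by A.~Eskin, M.~Kontsevich and A.~Zorich~\cite{EKZ}, and in a number of low genus strata by D.~Chen and M.~M\"oller~\cite{CM1,CM2}. The list of non-varying strata of Abelian differentials was recently shown to be complete by D.~Chen~\cite{Ch}.

Less is known about refined counts. J.~Athreya, A.~Eskin and A.~Zorich~\cite{AEZ} computed their constants for the Masur--Veech measure of each hyperelliptic locus. A.~Pardo~\cite{Pa} proved that the count of cylinders through two marked regular Weierstrass points is non-varying in the components $\hyp(2g-2)$ and $\hyp(g-1,g-1)$. He gave counterexamples in some other hyperelliptic loci, and asked whether the average over all pairs of points is non-varying in every locus.

Our first result settles these problems in all loci. A hyperelliptic locus $\tilde\Q$ consists of the orientation double covers of the surfaces in a stratum $\Q=\Q(d_1,\dots,d_n)$ of quadratic differentials on $\CP$. We write $k$ for the number of zeros and $m=n-k$ for the number of poles in $\Q$. The poles correspond to the regular Weierstrass points, and the hyperelliptic components are the loci with $k=1$. Let $c_{pp'}(\mu)$ be the Siegel--Veech constant of the cylinders whose core curve passes through the regular Weierstrass points $p\neq p'$.

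\begin{theo}\label{theo:main}
Let $\tilde\Q$ be a hyperelliptic locus with $k\geq1$, and let $w$ be a real function on the unordered pairs of regular Weierstrass points. The sum $\sum_{\{p,p'\}}w_{pp'}c_{pp'}(\mu)$ is independent of the ergodic measure $\mu$ if and only if one of the following holds.
\begin{enumerate}[leftmargin=*]
\item $k=1$. Here $c_{pp'}(\mu)=\frac1{\pi^2(d+2)}$, where $d$ is the order of the zero.
\item $k=2$ and $w_{pp'}=\varphi(p)+\varphi(p')$ for some function $\varphi$. Here $\sum_{p'\neq p}c_{pp'}(\mu)=\frac1{\pi^2}$ for every $p$.
\item $k=3$ and $w$ is constant. Here $\sum_{\{p,p'\}}c_{pp'}(\mu)=\frac{m-1}{2\pi^2}$.
\item $k\geq4$ and $w=0$.
\end{enumerate}
Moreover, in every locus with $k\geq2$,
\[\min_\mu\sum_{\{p,p'\}}c_{pp'}(\mu)=\frac{m-k+2}{2\pi^2},\]
and the minimum is attained on a Teichm\"uller curve.
\end{theo}

Thus, the count of cylinders through two regular Weierstrass points, $r\in\{0,1,2\}$ of which are prescribed, is non-varying exactly when $k+r\leq3$. Case (1) is Pardo's theorem. The answer to his question is yes for $k\leq3$, and no in every locus with $k\geq4$.

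The positive cases come from a statement that needs no hypothesis on the stratum or on the surface. Denote by $l(C)$ the length of a cylinder $C$ and by $\Mod(C)=\area(C)/l(C)^2$ its modulus.

\begin{theo}\label{theo:separating}
Let $Y$ be any surface in a genus zero stratum $\Q(d_1,\dots,d_n)$, and let $x_i\neq x_j$ be two of its singularities. Then, for $L\geq1$,
\[\sum_{\substack{C\text{ separates }x_i\text{ from }x_j\\ l(C)\leq L}}\Mod(C)=\frac1\pi\left(\frac1{d_i+2}+\frac1{d_j+2}\right)\log L+O_Y(1).\]
In particular, for every ergodic measure on the stratum, the Siegel--Veech constant of these cylinders is $\frac1{2\pi^2}\big(\frac1{d_i+2}+\frac1{d_j+2}\big)$.
\end{theo}

Both Pardo's theorem and the genus zero formula of~\cite{EKZ} are linear combinations of these identities (see \S\ref{sect:constants}), so they also hold on every surface with a bounded error. For comparison, the weak asymptotic formula of A.~Eskin, M.~Mirzakhani and A.~Mohammadi~\cite{EMM} gives an error $o(\log L)$ in sums of this kind.

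The identities of Theorem~\ref{theo:separating} are the only ones that hold regardless of the ambient stratum. To state this, fix a finite set $S$ and an order $d_s\in\{-1,1,2,\dots\}$ for each $s\in S$. Let $w$ be a real function on the partitions $S=A\sqcup(S\setminus A)$, where $A$ may be empty. In any genus zero stratum whose labeled singularities include $S$, with these orders, $w$ assigns a weight to each cylinder. Let $[s|s']$ be the function equal to $1$ if the partition separates $s$ from $s'$, and to $0$ otherwise.

\begin{theo}\label{theo:converse}
The count weighted by $w$ is non-varying in all these strata if and only if $w$ is a linear combination of the constant function and the functions $[s|s']$, $s,s'\in S$.
\end{theo}

Two stronger statements are not proved here. We do not know whether, in each fixed stratum, every non-varying weight is a combination of the $[s|s']$. Our proof of Theorem~\ref{theo:main} shows this for the weights supported on cylinders through regular Weierstrass points. Also, Theorem~\ref{theo:separating} does not imply exact quadratic asymptotics on every surface.

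\subsection{Application to the wind-tree model}\label{sect:application}

For $a,b\in\left]0,1\right[$, the wind-tree table $\Pi(a,b)$ is the plane with an $a\times b$ rectangle, parallel to the axes, removed around each point of $\Z^2$. Its unfolding $X_\infty$ is a $\Z^2$-cover of a compact translation surface $X(a,b)$. Call a cylinder of $X(a,b)$ \emph{periodic} if its core curve lifts to a closed curve in $X_\infty$. These cylinders are the unfoldings of the families of periodic billiard trajectories, taken up to translation.

Pardo~\cite{Pa1,Pa} proved that their Siegel--Veech constant is $1/3\pi^2$ for all $(a,b)$. He obtained exact asymptotics for almost all parameters and for the Veech tables, with an error term in the latter case~\cite{Pa2}. For the remaining parameters he obtained a weak asymptotic formula with no rate. We make that formula quantitative.

\begin{theo}\label{theo:wind-tree}
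For every $a,b\in\left]0,1\right[$ and $L\geq1$,
\[\sum_{\substack{C\subset X(a,b)\text{ periodic}\\ l(C)\leq L}}\Mod(C)=\frac2{3\pi}\log L+O_{a,b}(1).\]
\end{theo}

\subsection{Strategy of the proof}

We work on the sphere. Given three singularities, we send them to $0$, $1$ and $\infty$ and take the leading coefficient of the quadratic differential at $0$. It is holomorphic along Teichm\"uller discs, so the circle averages of its logarithm are known exactly. We show that this logarithm is also close to a sum of moduli of cylinders. Comparing the two descriptions gives Theorem~\ref{theo:separating}.

This scheme is that of~\cite{EKZ}, with an elementary function in place of the determinant of the Laplacian, and the use of circle averages for counting goes back to~\cite{EMa}. For Teichm\"uller curves, the value of the constant can also be extracted from the degrees of the $\psi$-classes found in~\cite[\S4]{CM2}, using the standard expression of $\psi_i+\psi_j$ by boundary divisors of $\overline{\mathcal M}_{0,n}$.

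For the negative results, we build coverings of the pillowcase on which few types of cylinders can occur. Theorem~\ref{theo:separating} then determines their constants, or approximates them well enough, without any enumeration. For Theorem~\ref{theo:main} the coverings are unramified over one corner, a feature used in~\cite{GH} to produce zero Lyapunov exponents. For Theorem~\ref{theo:converse} they are totally ramified over one corner, as are the torus coverings that detect variation in~\cite{Ch}.

\subsection{Structure of the paper}

Notation and known results are collected in \S\ref{sect:background}. In \S\ref{sect:positive} we prove Theorem~\ref{theo:separating} and the positive part of Theorem~\ref{theo:main}. The two families of counterexamples in \S\ref{sect:counterexamples} complete the proofs of Theorems~\ref{theo:main} and~\ref{theo:converse}. Theorem~\ref{theo:wind-tree} is proved in \S\ref{sect:wind-tree}.

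\section{Background}\label{sect:background}

\subsection{Flat surfaces}

We refer to~\cite{Zo} for generalities.

\subsubsection{Strata in genus zero}
Let $d_1,\dots,d_n\in\{-1,1,2,\dots\}$ have sum $-4$. The stratum $\Q=\Q(d_1,\dots,d_n)$ consists of the quadratic differentials on $\CP$ with labeled singularities $x_1,\dots,x_n$ of these orders. It is connected, and periods are local holomorphic coordinates on it. We put
\[\alpha_i=d_i+2,\]
so that the cone angle at $x_i$ is $\pi\alpha_i$ and $\sum_i\alpha_i=2n-4$. We often identify a singularity with its label. All measures are $\slr$-invariant ergodic probability measures on the labeled surfaces of area one. The Masur--Veech measure is one of them, and it has full support.

\subsubsection{Cylinders and their types}
Cylinders are open and maximal. A cylinder $C$ on $Y\in\Q$ splits the singularities into two \emph{sides} $I$ and $I^c$. The partition $\{I,I^c\}$ is the \emph{type} of $C$. By the Gauss--Bonnet formula it is \emph{balanced}:
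\begin{equation}\label{equa:balanced}
\sum_{i\in I}d_i=\sum_{i\in I^c}d_i=-2.
\end{equation}
In particular, a side with no zeros consists of exactly two poles $p,p'$. In that case we say that $C$ is a \emph{pocket} of type $\{p,p'\}$.

A \emph{weight} is a real function on the balanced partitions. Besides $[i|j]$, we use the indicator $[i|jh]$ of the partitions that separate $i$ from both $j$ and $h$. For distinct $i,j,h$,
\begin{equation}\label{equa:tripod}
[i|j]=[i|jh]+[j|ih],\qquad 2[i|jh]=[i|j]+[i|h]-[j|h].
\end{equation}

\subsubsection{Hyperelliptic loci}
Let $X\to Y$ be the orientation double cover. The regular Weierstrass points of $X$ are the preimages of the poles. A cylinder of $X$ passes through two of them, $p$ and $p'$, exactly when it lies over a pocket of type $\{p,p'\}$. The cylinders of $X$ over a cylinder $C$ of $Y$ have length $l(C)$ and total area $2\area(C)$. It follows that each Siegel--Veech constant on $\tilde\Q$ is twice the corresponding constant on $\Q$ (cf.~\cite[Lemma~1.1]{EKZ}).

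\subsection{Counting problem}

For a weight $w$ and a surface $Y$ of area one, set
\[N(Y,w,L)=\sum_{l(C)\leq L}w(C)\area(C).\]
By~\cite{Ve,EMa} (see also~\cite{Vo} for the weighting by area), for every measure $\mu$ there is a constant $c(\mu,w)$, linear in $w$, such that
\[\int N(Y,w,L)\,\d\mu=c(\mu,w)\pi L^2\quad\text{for all }L>0,\]
and $N(Y,w,L)/\pi L^2\to c(\mu,w)$ for $\mu$-almost every $Y$. For such $Y$, summation by parts gives
\begin{equation}\label{equa:parts}
\sum_{l(C)\leq L}w(C)\Mod(C)=2\pi c(\mu,w)\log L+o(\log L).
\end{equation}

\paragraph{Notation}
We write $\sigma(w)=\sigma(\mu,w)=2\pi^2c(\mu,w)$. We denote by $\sigma_I\geq0$ the value of $\sigma$ on the indicator of the type $\{I,I^c\}$, and by $\sigma_{pp'}$ its value for the pockets of type $\{p,p'\}$. Thus $c_{pp'}=\sigma_{pp'}/\pi^2$.

By Masur's theorem~\cite{Ma}, every $Y$ has $O_Y(L^2)$ saddle connections of length at most $L$. Each cylinder $C$ has on its boundary a saddle connection of length at most $l(C)$, and each saddle connection borders at most two cylinders. Summing over dyadic ranges, we get
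\begin{equation}\label{equa:Masur}
\sum_{|\gamma|\leq L}\frac1{|\gamma|}+\sum_{l(C)\leq L}\frac1{l(C)}=O_Y(L),
\end{equation}
where $\gamma$ runs over the saddle connections.

\subsection{Pillowcase coverings}\label{sect:pillowcase}

Let $P\in\Q(-1^4)$ be the double of a square, with corners $o_1,\dots,o_4$. Let $f\colon Y\to P$ be a covering by a sphere, branched only over the corners, with the pulled back flat structure. A point of multiplicity $\alpha$ over a corner has cone angle $\pi\alpha$. It is a pole if $\alpha=1$, a regular point if $\alpha=2$, and a zero of order $\alpha-2$ otherwise.

The surface $Y$ is square-tiled. Hence, for any labeling and after normalizing the area, its orbit is closed and carries an ergodic measure $\mu_Y$. Only the types that occur on $Y$ can have $\sigma_I(\mu_Y)\neq0$. Each cylinder of $Y$ contains a component of $f^{-1}(\gamma)$ for some regular closed geodesic $\gamma$ of $P$. Such a curve $\gamma$ cuts $P$ into two discs with two corners each.

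\section{Refined non-varying phenomenon on hyperelliptic loci}\label{sect:positive}

Fix distinct labels $i,j,h$ and put $\alpha=\alpha_i$. By~\eqref{equa:tripod} and~\eqref{equa:parts}, Theorem~\ref{theo:separating} is equivalent to the following statement.

\begin{theo}\label{theo:tripod}
For every $Y\in\Q$ and $L\geq1$,
\[\sum_{l(C)\leq L}[i|jh](C)\Mod(C)=\frac{\log L}{\pi\alpha}+O_Y(1).\]
In particular, $\sigma(\mu,[i|jh])=1/\alpha_i$ for every $\mu$.
\end{theo}

In this section, $K$ denotes positive constants that depend only on $\Q$ and may change from line to line.

\subsection{A potential}

On $Y=(\CP,q)$, choose the coordinate $x$ in which $x_i=0$, $x_j=1$ and $x_h=\infty$. Then
\begin{equation}\label{equa:q}
q=\eta(Y)\,x^{d_i}\prod_{s\neq i,h}\Big(1-\frac x{x_s}\Big)^{d_s}\d x^2,
\end{equation}
where $\eta$ is a nowhere vanishing holomorphic function on $\Q$. Define
\[u(Y)=\frac1\alpha\log\frac{|\eta(Y)|}{\area(Y)}.\]
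This function is unchanged when $q$ is multiplied by a nonzero complex number. Let $g_t=\operatorname{diag}(e^t,e^{-t})$, let $r_\theta$ be the rotation by $\theta$, and for a function $F$ on $\Q$ write
\[A_tF(Y)=\frac1{2\pi}\int_0^{2\pi}F(g_tr_\theta Y)\,\d\theta.\]

\begin{lemm}\label{lemm:mean}
We have $A_tu(Y)=u(Y)+\frac2\alpha\log\cosh t$.
\end{lemm}

\begin{proof}
Assume that $Y$ has area one. For $|\lambda|<1$, let $Y_\lambda$ be obtained by composing the flat charts of $Y$ with $\zeta\mapsto\zeta+\lambda\bar\zeta$. Its area is $1-|\lambda|^2$. Its periods are affine functions of $\lambda$, so $\log|\eta(Y_\lambda)|$ is harmonic in $\lambda$. Since
\[g_tr_\theta\zeta=e^{\ii\theta}\cosh t\,\big(\zeta+e^{-2\ii\theta}\tanh t\,\bar\zeta\big),\]
we have $u(g_tr_\theta Y)=u(Y_\lambda)$ for $\lambda=e^{-2\ii\theta}\tanh t$. For this $\lambda$ we have $1-|\lambda|^2=\cosh^{-2}t$, and the mean value property gives the result.
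\end{proof}

\subsection{The potential and the moduli of cylinders}

Let $Y$ have area one. Let $\ell$ be the minimum of $1$ and the lengths of its saddle connections. Let $\C$ be the set of cylinders of modulus greater than $1$ that separate $x_i$ from $x_j$ and $x_h$.

\begin{lemm}\label{lemm:estimate}
We have $\big|u(Y)-2\pi\sum_{C\in\C}\Mod(C)\big|\leq K(1+|\log\ell|)$.
\end{lemm}

\begin{proof}
\emph{Lower bound for $u$.} If two distinct cylinders meet, then a closed geodesic of each one crosses the other from end to end. The length of each is then at least the height of the other, so the product of their moduli is at most $1$. Hence the cylinders of $\C$ are disjoint. They are nested around $x_i$, with a singularity between any two of them, so there are at most $n$.

The open ball $B$ of radius $\ell/2$ around $x_i$ is an embedded cone. It has a coordinate $\zeta$ in which $q=\zeta^{d_i}\d\zeta^2$ and $B=\{|\zeta|<\rho\}$, where $\rho^{\alpha/2}=\alpha\ell/4$. Write $x=\beta\zeta+O(\zeta^2)$. By~\eqref{equa:q} we have $\eta(Y)\beta^\alpha=1$. So the conformal radius of $B$ at $0$, in the coordinate $x$, is $\rad B=|\beta|\rho=e^{-u(Y)}\rho$.

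Remove a collar of height $\ell/2$ from both ends of each $C\in\C$. The resulting annulus $C'$ is disjoint from $B$, and $\Mod(C')\geq\Mod(C)-1$ because $l(C)\geq\ell$. Let $\Omega$ be the disc around $x_i$ bounded by the outer boundary of the outermost $C'$, or $\Omega=B$ if $\C$ is empty. Since $\Omega\subset\CC\setminus\{1\}$, Koebe's theorem gives $\rad\Omega\leq4$. By Gr\"otzsch's inequality for reduced moduli (see~\cite[Chapter~4]{Ah}),
\[\log4\geq\log\rad\Omega\geq\log\rad B+2\pi\sum_{C\in\C}\Mod(C').\]
Therefore $u(Y)\geq2\pi\sum_{C\in\C}\Mod(C)-K(1+|\log\ell|)$.

\emph{Upper bound for $u$.} For $s\neq i,h$, put $t_s=\log|x_s|$, and let $t_*=\min_st_s$. Note that $t_*\leq t_j=0$. The function
\[\Phi(t)=\log|\eta(Y)|+\alpha t+\sum_{s\neq i,h}d_s\max(t-t_s,0)\]
is piecewise linear, with integer slopes bounded by $K$. Call $t$ \emph{clear} if $|t-t_s|\geq1$ for all $s$. In the coordinate $\xi=\log x$, formula~\eqref{equa:q} shows that
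\[K^{-1}e^{\Phi(t)}\leq|q/\d\xi^2|\leq Ke^{\Phi(t)}\quad\text{whenever $t=\Re\xi$ is clear}.\]
Since the area is one, the integral of $e^\Phi$ over the clear values is at most $K$. The other values form a set of measure at most $2n$, and $\Phi$ is $K$-Lipschitz. Hence $\Phi\leq K$ everywhere. As $\Phi(t_*)=\alpha u(Y)+\alpha t_*$, we obtain
\begin{equation}\label{equa:tstar}
u(Y)\leq|t_*|+K.
\end{equation}

If $t\in\left]t_*,0\right[$ is clear, the circle $|x|=e^t$ has at least two singularities on each side. It can be tightened to a regular closed geodesic or to a nonempty chain of saddle connections, so its flat length is at least $\ell$. Thus $\Phi(t)\geq2\log\ell-K$.

The points $t_s$ cut $[t_*,0]$ into at most $n$ intervals on which $\Phi$ is linear. Let $[t',t'']$ be one of them, of length $T$. If the slope is nonzero, the two bounds on $\Phi$ give $T\leq K(1+|\log\ell|)$.

Suppose now that the slope is zero. For $t'<\Re\xi<t''$, the differential $q$ is then a constant multiple of $G^2\d\xi^2$, where
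\[G=\prod_{t_s\leq t'}\Big(1-\frac{x_s}x\Big)^{d_s/2}\prod_{t_s\geq t''}\Big(1-\frac x{x_s}\Big)^{d_s/2}\]
is holomorphic and $2\pi\ii$-periodic in $\xi$. Put $\varepsilon(\xi)=e^{t'-\Re\xi}+e^{\Re\xi-t''}$. There is a constant $K_0$, depending only on $\Q$, such that $|G-1|\leq\min(K\varepsilon,1/2)$ on the strip
\[\Sigma=\{t'+K_0\leq\Re\xi\leq t''-K_0\}.\]
We may assume $T>2K_0$, since otherwise $T$ is bounded. The mean $G_0$ of $G$ over a vertical period does not depend on $\Re\xi$. Computing it on the middle line, where $\varepsilon$ is smallest, we get $|G_0|\geq1/2$ and $|G-G_0|\leq K\varepsilon$ on $\Sigma$.

Let $W$ be a primitive of $G/G_0$. It is injective on $\Sigma$, because $\Sigma$ is convex and $\Re G>0$. It satisfies $W(\xi+2\pi\ii)=W(\xi)+2\pi\ii$, so it embeds $\Sigma/2\pi\ii\Z$ in $\CC/2\pi\ii\Z$, and $q$ is a constant multiple of $\d W^2$. The periodic function $W-\xi$ has derivative bounded by $K\varepsilon$, so its oscillation on $\Sigma$ is at most $K$. Therefore either $T\leq K$, or the image of the embedding contains a straight cylinder of circumference $2\pi$ and height $T-K$.

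In the second case we have found a cylinder $C$ of $Y$ that separates $x_i$ from $x_j$ and $x_h$, with $T\leq2\pi\Mod(C)+K$. If $C\notin\C$, then again $T\leq K$. Different intervals give cylinders of different types. Adding up the lengths of all the intervals, we get
\[|t_*|\leq2\pi\sum_{C\in\C}\Mod(C)+K(1+|\log\ell|),\]
and~\eqref{equa:tstar} finishes the proof.
\end{proof}

\subsection{Circle averages}

\begin{proof}[Proof of Theorem~\ref{theo:tripod}]
Rescaling $Y$ changes $\log L$ by a constant, so we assume that $Y$ has area one. On surfaces of area one, define
\[F=\sum_{l(C)\leq1}[i|jh](C)\Mod(C),\qquad E=\sum_{|\gamma|\leq1}\big(1-\log|\gamma|\big),\]
where $\gamma$ runs over the saddle connections. We have $\Mod(C)\leq l(C)^{-2}$, so the cylinders of $\C$ all appear in $F$. The other terms of $F$ are at most $1$, and there are at most $2E$ of them. By Lemma~\ref{lemm:estimate},
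\begin{equation}\label{equa:uF}
|u-2\pi F|\leq K(1+E).
\end{equation}

Let $t\geq0$ and $\Delta(\theta)=e^{2t}\cos^2\theta+e^{-2t}\sin^2\theta$. Up to a shift of $\theta$, the matrix $g_tr_\theta$ multiplies the length of a given vector by $\sqrt{\Delta(\theta)}$, and
\[\sqrt{\Delta(\theta)}\geq\max(e^{-t},e^t|\cos\theta|).\]
So a saddle connection $\gamma$ of $Y$ contributes nothing to $A_tE(Y)$ if $|\gamma|>e^t$. Otherwise it contributes at most $Ke^{-t}/|\gamma|$, because $1-\log y$ is decreasing and integrable on $\left]0,1\right]$. By~\eqref{equa:Masur}, $A_tE(Y)=O_Y(1)$. Averaging~\eqref{equa:uF} and using Lemma~\ref{lemm:mean}, we get
\begin{equation}\label{equa:AF}
A_tF(Y)=\frac t{\pi\alpha}+O_Y(1).
\end{equation}

On the other hand, the action of $\slr$ preserves areas and types, so
\[A_tF(Y)=\sum_C[i|jh](C)\Mod(C)\,\kappa(l(C)),\qquad
\kappa(l)=\frac1{2\pi}\int_{l^2\Delta(\theta)\leq1}\frac{\d\theta}{\Delta(\theta)}.\]
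We have $\kappa(l)=0$ for $l>e^t$. Since $1/\Delta$ has mean $1$,
\[0\leq1-\kappa(l)\leq\frac1{2\pi}\int_0^{2\pi}\min\Big(l^2,\frac{e^{-2t}}{\cos^2\theta}\Big)\d\theta\leq Kle^{-t}.\]
Hence $A_tF(Y)$ differs from $\sum_{l(C)\leq e^t}[i|jh](C)\Mod(C)$ by at most
\[Ke^{-t}\sum_{l(C)\leq e^t}\frac1{l(C)}=O_Y(1),\]
again by~\eqref{equa:Masur}. Together with~\eqref{equa:AF}, for $t=\log L$, this proves the estimate. The value of $\sigma(\mu,[i|jh])$ follows from~\eqref{equa:parts}.
\end{proof}

\subsection{Configurations and Siegel--Veech constants}\label{sect:constants}

We now know that, for every $\mu$,
\begin{equation}\label{equa:values}
\sigma([i|jh])=\frac1{\alpha_i},\qquad\sigma([i|j])=\frac1{\alpha_i}+\frac1{\alpha_j}.
\end{equation}
By~\eqref{equa:balanced}, the weight $\sum_{i<j}d_id_j[i|j]$ is identically $4$. Hence
\begin{equation}\label{equa:total}
\sigma(1)=-\frac14\sum_i\frac{d_i(d_i+4)}{d_i+2}=\frac{m-k+2}2+\sum_{z\text{ zero}}\frac1{\alpha_z}.
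\end{equation}
The first equality is the genus zero formula of~\cite[Theorem~3]{EKZ}. The second uses $d_i(d_i+4)=\alpha_i^2-4$ and $\sum_i\alpha_i=2n-4$.

If $k=1$ and $z$ is the zero, then $[z|pp']$ is the indicator of the pockets of type $\{p,p'\}$. So $\sigma_{pp'}=1/\alpha_z$, which is case (1) of Theorem~\ref{theo:main}.

If $k=2$ and $z_1,z_2$ are the zeros, then $[p|z_1z_2]$ is the indicator of the pockets that contain the pole $p$. So $\sum_{p'}\sigma_{pp'}=1$, which gives case (2).

For any $k\geq2$, let $k_I$ be the number of zeros in $I$. The sum of the weights $[z|z']$ over all pairs of zeros is $k_I(k-k_I)$. By~\eqref{equa:values}, its constant is $(k-1)\sum_z1/\alpha_z$. By~\eqref{equa:total}, the weight
\[1-\frac{k_I(k-k_I)}{k-1}=-\frac{(k_I-1)(k-k_I-1)}{k-1}\]
therefore has constant $(m-k+2)/2$. This weight equals $1$ on pockets and vanishes when a side has exactly one zero. Thus
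\begin{equation}\label{equa:pockets}
\sum_{\{p,p'\}}\sigma_{pp'}=\frac{m-k+2}2+\sum_{\substack{\{I,I^c\}\\2\leq k_I\leq k-2}}\frac{(k_I-1)(k-k_I-1)}{k-1}\,\sigma_I.
\end{equation}
The last sum is nonnegative, which gives the lower bound in Theorem~\ref{theo:main}. It is empty for $k\leq3$, which gives case (3).

\section{Counterexamples}\label{sect:counterexamples}

We first record that no balanced type is missing generically.

\begin{lemm}\label{lemm:generic}
For the Masur--Veech measure, $\sigma_I>0$ for every balanced partition $\{I,I^c\}$.
\end{lemm}

\begin{proof}
By~\eqref{equa:balanced}, $\sum_{i\in I}\alpha_i=2|I|-2$. So there is a plane tree with vertex set $I$ and valences $\alpha_i$, and likewise for $I^c$. Give the two trees metrics of the same total length, and glue the two ends of a flat cylinder around them. The result is a surface of $\Q$ with a cylinder of type $\{I,I^c\}$. This cylinder persists on an open set, which has positive measure. The integral formula for $c(\mu,w)$ gives the claim.
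\end{proof}

\subsection{Doubles of triangulated polygons}

\begin{lemm}\label{lemm:polygon}
Every stratum $\Q$ with $k\geq2$ contains a pillowcase covering $f\colon Y\to P$ of degree $D=m-2$ that is unramified over $o_4$.
\end{lemm}

\begin{proof}
Let $d_1,\dots,d_k$ be the orders of the zeros, so that $D=2+d_1+\dots+d_k$. In a polygon triangulated by diagonals, call the number of triangles at a vertex its \emph{multiplicity}. Start with a quadrilateral cut into two triangles. It has two vertices of multiplicity $1$, and it has a side $vv_0$ whose endpoints have multiplicities $2$ and $1$.

Glue a triangle along $vv_0$, with new vertex $v_1$. Glue the next one along $vv_1$, and so on, $d_1$ times in all. Now $v$ has multiplicity $d_1+2$, the vertices $v_0,\dots,v_{d_1-1}$ have multiplicity $2$, and $v_{d_1}$ has multiplicity $1$. The side $v_{d_1-1}v_{d_1}$ again has endpoints of multiplicities $2$ and $1$, so we can repeat the operation on it with $d_2$, and then with $d_3,\dots,d_k$. The final polygon has $D$ triangles. It has $k$ vertices of multiplicities $d_i+2$ and two of multiplicity $1$, and all the others have multiplicity $2$.

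Color the vertices with three colors so that each triangle sees all three. The coloring defines a branched covering of degree $D$ from the double of the polygon to the double of a triangle. Its local degree at each vertex is the multiplicity of the vertex. Identify the target with $P$ by an orientation preserving homeomorphism that takes the three vertices to $o_1,o_2,o_3$. The pulled back surface has the required zeros, two poles at vertices, and $D$ poles over $o_4$.
\end{proof}

Let $p_1,p_2$ be the two poles of $Y$ at vertices, and call the other $D$ poles \emph{ordinary}. There are $k+2$ singular vertices, namely $p_1$, $p_2$ and the zeros.

\begin{lemm}\label{lemm:values}
Every cylinder of $Y$ has a side that contains at most one singular vertex. For the measure $\mu_Y$, with $p,p'$ running over the ordinary poles,
\[\sigma_{p_1p_2}=0,\qquad\sum_p\sigma_{p_1p}=\sum_p\sigma_{p_2p}=1,\qquad\sum_{\{p,p'\}}\sigma_{pp'}=\frac{D-k}2.\]
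\end{lemm}

\begin{proof}
Let $\gamma$ be a regular closed geodesic of $P$, and let $U$ be the disc bounded by $\gamma$ that contains $o_4$. It contains only one of $o_1,o_2,o_3$, and $f$ is unramified over the rest of $U$. So each component of $f^{-1}(U)$ is a disc with exactly one vertex. By \S\ref{sect:pillowcase}, this proves the first claim.

In particular, $\sigma_{p_1p_2}=0$. Let $z_1,z_2$ be two zeros. If a cylinder separates $p_1$ from both, then $p_1$ is the only singular vertex on its side, so the cylinder is a pocket of type $\{p_1,p\}$. Hence $\sum_p\sigma_{p_1p}=\sigma([p_1|z_1z_2])=1$, and the same holds for $p_2$.

Finally, no cylinder has two zeros on each side. By~\eqref{equa:pockets}, the sum over all pockets is $(m-k+2)/2$. Subtracting $2$ gives the last formula.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{theo:main}]
We have just seen that $\mu_Y$ attains the lower bound. It remains to show that conditions (2)--(4) are necessary. Let $k\geq2$ and suppose that $\sigma(w)=\sum w_{pp'}\sigma_{pp'}$ is non-varying. Put
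\[w_p=\sum_{p'\neq p}w_{pp'},\qquad\bar w=\sum_{\{p,p'\}}w_{pp'},\qquad\beta=\frac{D-k}{D-1}<1.\]
Give any two pole labels $p_1,p_2$ to the two poles of $Y$ at vertices, and average $\sigma(\mu_Y,w)$ over all the labelings of the ordinary poles. By Lemma~\ref{lemm:values}, a pair formed by $p_1$ or $p_2$ and an ordinary pole has average constant $1/D$. A pair of ordinary poles has average constant $\beta/D$. Therefore
\begin{align*}
D\,\sigma(w)&=(w_{p_1}+w_{p_2}-2w_{p_1p_2})+\beta(\bar w-w_{p_1}-w_{p_2}+w_{p_1p_2})\\
&=\beta\bar w+(1-\beta)(w_{p_1}+w_{p_2})-(2-\beta)w_{p_1p_2}.
\end{align*}
This holds for every pair $p_1,p_2$. Solving for $w_{p_1p_2}$ shows that $w_{pp'}=\varphi(p)+\varphi(p')$ for some function $\varphi$, which is the condition in (2).

It follows that $w_p=D\varphi(p)+\sum_{p'}\varphi(p')$. Since $(1-\beta)D-(2-\beta)=k-2$, the equation now says that $(k-2)w_{p_1p_2}$ does not depend on $p_1,p_2$. So $w$ is constant if $k\geq3$.

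Let $k\geq4$. Any two zeros $z,z'$, together with $d_z+d_{z'}+2$ poles, form one side of a balanced partition. By Lemma~\ref{lemm:generic}, the last sum in~\eqref{equa:pockets} is positive for the Masur--Veech measure. It vanishes for $\mu_Y$. So a constant weight $w$ is non-varying only if $w=0$.
\end{proof}

\begin{rema}
For the Masur--Veech measure, $\sigma_{pp'}=1/(n-3)$ by~\cite{AEZ} (see~\cite[\S4.1]{Pa}). The generic value of $\sum\sigma_{pp'}$ thus exceeds the minimum by
\[\frac{m(m-1)}{2(m+k-3)}-\frac{m-k+2}2=\frac{(k-2)(k-3)}{2(m+k-3)},\]
in agreement with Theorem~\ref{theo:main}.
\end{rema}

\begin{rema}
If $k\geq2$, no single type $\{I,I^c\}$ has a non-varying constant. Indeed, we can label $Y$ so that each side contains two singular vertices. For a pocket, let its two poles be $p_1,p_2$. Otherwise each side contains a zero and a pole, and we put $p_1$ on one side and $p_2$ on the other. Then $\sigma_I(\mu_Y)=0$, whereas the generic value is positive.
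\end{rema}

\subsection{Polynomial coverings}

\begin{proof}[Proof of Theorem~\ref{theo:converse}]
The condition is sufficient by~\eqref{equa:values} and~\eqref{equa:total}. To prove that it is necessary, regard $w$ as a function on the subsets of $S$, with $w(A)=w(S\setminus A)$. Let $M\geq|S|+3$ be an integer, and put
\[D=M+\sum_{s\in S}(\alpha_s-1).\]
Let $\Q_M$ be the genus zero stratum whose singularities are $S$, two zeros $y,z$ with $\alpha_y=M$ and $\alpha_z=D$, and further poles. The implied constants below depend only on $S$, its orders and $w$.

\emph{The coverings.} Fix $B\subset S$. Let $\tau_3$ be the cycle $(1\,2\,\cdots\,M)$, as a permutation of $\{1,\dots,D\}$. Choose pairwise disjoint cycles of lengths $\alpha_s$, $s\in S$, each containing exactly one of the letters $1,\dots,M$. Let $\tau_1$ be the product of those with $s\in B$, and $\tau_2$ the product of the others. Then $\tau_1\tau_2\tau_3$ is a $D$-cycle.

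These permutations define a covering $f\colon Y_B\to P$ with monodromy $\tau_1,\tau_2,\tau_3$ at $o_1,o_2,o_3$, totally ramified over $o_4$. Its total ramification is $2D-2$, so $Y_B$ is a sphere. We label it so that $B$ lies over $o_1$, $S\setminus B$ over $o_2$, $y$ over $o_3$ and $z$ over $o_4$. All the other preimages of the corners are poles, so $Y_B\in\Q_M$.

\emph{Their constants.} For each cylinder, let $I$ be the side that does not contain $z$. For the measure $\mu_{Y_B}$, call \emph{mass} of a family of types the sum of their constants $\sigma_I$. By~\eqref{equa:values}:
\begin{enumerate}[label=(\alph*)]
\item the types with $y\in I$ have mass $1/M+1/D$;
\item for any two distinct singularities $s,s'\neq z$, the types with $s,s'\in I$ have mass $1/D$.
\end{enumerate}

Let $\gamma$ be a regular closed geodesic of $P$, and let $U$ be the disc bounded by $\gamma$ that does not contain $o_4$. Since $o_4$ has a single preimage, $f^{-1}(P\setminus U)$ is connected, and the components of $f^{-1}(U)$ are discs. Each of them maps onto $U$. Hence $I$ lies over exactly two of the corners $o_1,o_2,o_3$. The types with $y\in I$ are therefore of two kinds: $I$ lies over $\{o_1,o_3\}$ in the first, and over $\{o_2,o_3\}$ in the second.

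Apply (b) to $y$ and a singularity over $o_1$, and then to $y$ and a singularity over $o_2$. This shows that each kind has mass at least $1/D$. By (a), each kind has mass at most $1/M=1/D+O(M^{-2})$.

For $s\in B$, the types with $y,s\in I$ are of the first kind and have mass $1/D$. So the types of the first kind with $s\notin I$ have mass $O(M^{-2})$. Consequently, apart from types of mass $O(M^{-2})$, the first kind has $I\cap S=B$. In the same way, apart from such types, the second kind has $I\cap S=S\setminus B$.

Next, let $s,s'\in S$ be distinct and lie over the same corner. We have just seen that the types with $y,s,s'\in I$ have mass $1/D+O(M^{-2})$. By (b), those with $s,s'\in I$ and $y\notin I$ have mass $O(M^{-2})$. Among any three elements of $S$, two lie over the same corner. So the types with $y\notin I$ and $|I\cap S|\geq3$ have mass $O(M^{-2})$.

\emph{Conclusion.} Choose numbers $b_T$, for $T\subset S$ with $|T|\leq2$, such that
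\[R(A)=\sum_{T\subset A,\ |T|\leq2}b_T\]
agrees with $w(A)$ whenever $|A|\leq2$. Let $w'=w-R$. The weight $R(I\cap S)$ is a combination of $1$, the $[s|z]$ and the $[z|ss']$, so it is non-varying on $\Q_M$. By hypothesis, the weight $w'(I\cap S)$ is then non-varying too. As $w'$ vanishes on sets with at most two elements, the estimates above give
\[D\,\sigma\big(\mu_{Y_B},w'(I\cap S)\big)=w'(B)+w'(S\setminus B)+O(M^{-1}).\]
The left-hand side does not depend on $B$. Letting $M\to\infty$, we find that $w'(B)+w'(S\setminus B)$ does not depend on $B$ either. Thus
\[2w(B)=R(B)+R(S\setminus B)+\mathrm{const}=\mathrm{const}-\sum_{\{s,s'\}}b_{\{s,s'\}}[s|s'](B),\]
as required.
\end{proof}

\section{The wind-tree model}\label{sect:wind-tree}

We follow the division of cylinders into good and bad ones used in~\cite{AH,Pa1}. It is proved in~\cite{Pa1} that the bad cylinders have subquadratic growth. To keep a bounded error we need their moduli to be summable, and this comes from the following lemma.

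\begin{lemm}\label{lemm:summable}
Let $Y$ be a surface in a genus zero stratum, and let $Y^\circ$ be $Y$ punctured at four of its singularities. Let $\gamma$ be a simple closed curve of $Y^\circ$ with two punctures on each side. The cylinders of $Y$ whose core curve is isotopic to $\gamma$ in $Y^\circ$ have finite total modulus.
\end{lemm}

\begin{proof}
Let $Y_\lambda$ be as in the proof of Lemma~\ref{lemm:mean}, and let $H(\lambda)$ be the largest modulus of an annulus of $Y_\lambda^\circ$ isotopic to $\gamma$. Consider the torus that doubly covers $Y_\lambda$, branched over the four punctures. Its period ratio, in a basis that starts with a lift of $\gamma$, is holomorphic in $\lambda$ and has imaginary part $2H(\lambda)$. So $H$ is a positive harmonic function on the unit disc. By Herglotz's theorem, it is the Poisson integral of a measure of total mass $H(0)$.

A cylinder $C$ of $Y$ with holonomy $\pm v$ becomes a cylinder of $Y_\lambda$ of modulus
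\[\Mod(C)\,\frac{1-|\lambda|^2}{|1+\lambda\bar v/v|^2}.\]
The second factor is the Poisson kernel with pole $-v/\bar v$. The cylinders in the direction of $v$ are disjoint. By Gr\"otzsch's inequality, the moduli in $Y_\lambda$ of those isotopic to $\gamma$ add up to at most $H(\lambda)$. Hence the measure has an atom at $-v/\bar v$ of mass at least the sum of their moduli in $Y$. Different directions give different atoms, so the total modulus is at most $H(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:wind-tree}]
Let $r_0,r_1$ be the reflections in the lines $x=0$ and $x=1/2$, and let $s_0,s_1$ be the reflections in $y=0$ and $y=1/2$. The group $\Gamma=\langle r_0,r_1\rangle\times\langle s_0,s_1\rangle$ preserves $\Pi(a,b)$. A fundamental domain is the L-shaped hexagon with vertices
\[p_1=(\tfrac a2,0),\quad p_2=(\tfrac12,0),\quad p_3=(\tfrac12,\tfrac12),\quad p_4=(0,\tfrac12),\quad p_5=(0,\tfrac b2),\quad z=(\tfrac a2,\tfrac b2).\]
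Its double $Y$ belongs to $\Q(1,-1^5)$, with zero $z$. All the cylinders of $Y$ are pockets.

The unfolding $X_\infty$ is tiled by copies of the hexagon indexed by $\Gamma\times(\Z/2)^2$, where the second factor records the sheet of the unfolding. Crossing a side of the hexagon multiplies the index by the reflection in that side or, for the two sides on the obstacle, by one of the two generators of $(\Z/2)^2$. So $X_\infty\to Y$ is a normal branched covering, whose group consists of the words of even length. The $\Gamma$-components of its monodromy around $p_1,\dots,p_5,z$ are
\[s_0,\quad s_0r_1,\quad r_1s_1,\quad s_1r_0,\quad r_0,\quad1.\]
The quotient $X(a,b)\to Y$ has degree $8$. Every cylinder of $X(a,b)$ lies over a cylinder $C$ of $Y$. The cylinders over $C$ have total area $8\area(C)$ and length at least $l(C)$. They are periodic exactly when the monodromy of $C$ in $\Gamma$ has finite order.

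The monodromy in $\langle r_0,r_1\rangle$ is branched only at $p_2,\dots,p_5$, and the monodromy in $\langle s_0,s_1\rangle$ only at $p_1,\dots,p_4$. A pocket $C$ of type $\{p_1,p_5\}$ encloses one branch point of each, so its monodromy in $\Gamma$ is a half-turn. The cylinders over it are therefore periodic, of length $2l(C)$ and total modulus $2\Mod(C)$. These pockets are the cylinders counted by $[z|p_1p_5]$, and $\alpha_z=3$. By Theorem~\ref{theo:tripod}, their contribution to the sum is
\[2\cdot\frac1{3\pi}\log\frac L2+O(1)=\frac2{3\pi}\log L+O(1).\]

Any other pocket has both poles in $\{p_2,\dots,p_5\}$ or both in $\{p_1,\dots,p_4\}$. The two cases are symmetric, so consider the first. Let $\mathbb T$ be the torus that doubly covers $Y$, branched at $p_2,\dots,p_5$. On $\mathbb T$, the monodromy in $\langle r_0,r_1\rangle$ becomes an unramified monodromy by translations, that is, a nonzero homomorphism $H_1(\mathbb T,\Z)\to\Z$.

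Lifting to $\mathbb T$ identifies the isotopy classes of simple closed curves that split $p_2,\dots,p_5$ into two pairs with the primitive classes of $H_1(\mathbb T,\Z)$, up to sign. Exactly one of these lies in the kernel of the homomorphism. So the pockets of this kind whose monodromy has finite order all belong to one isotopy class in $Y\setminus\{p_2,\dots,p_5\}$. By Lemma~\ref{lemm:summable}, their total modulus is finite. The cylinders over them have at most $8$ times that total modulus, so they contribute $O(1)$.
\end{proof}

\end{document}
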